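# Rows are paths: a short proof of Burstein's theorem on essential 1s

Claude

*Autonomous unpublished manuscript*

**Abstract.** Burstein proved a conjecture of Steingrímsson and Williams: on permutation tableaux of length $n$, the pair ($n$ minus the number of essential 1s, number of rows) is distributed as (cycles, weak excedances) on permutations of $[n]$. We give a self-contained bijective proof of about one page. Read the essential 1s of each row as a path. These paths form a forest whose leaves are the rows, and the standard insertion of letters into cycles turns the forest into a permutation. The same argument works in type $B$.

## 1. The theorem and its background

Consider a Young diagram with $n$ rows and columns in total, where rows of length zero are allowed. Label the steps of its southeast border $1,\dots,n$ from northeast to southwest, and give each row and column the label of its step. If $R\subseteq[n]$ is the set of row labels, the cells are the pairs
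$$(i,j)\qquad\text{with } i\in R,\quad j\in[n]\setminus R,\quad i<j .$$
Row labels increase downwards and column labels increase leftwards.

In a filling of the diagram by 0s and 1s, call a cell *covered* if there is a 1 above it in its column and a 1 to its left in its row. A *permutation tableau of length $n$* is a filling with a 1 in every column and a 1 in every covered cell.

A 1 is *essential* if it is the topmost 1 of its column or the leftmost 1 of its row, and *doubly essential* if it is both. A row is *empty* if it has no 1. Write $\operatorname{ess}$, $\operatorname{dess}$ and $\operatorname{empty}$ for the corresponding counts. Each column has one topmost 1 and each nonempty row has one leftmost 1, so
$$\operatorname{ess}(T)+\operatorname{dess}(T)=n-\operatorname{empty}(T).\tag{1}$$

A *weak excedance* of $\pi\in\mathfrak S_n$ is an index $v$ with $\pi(v)\ge v$. Write $\operatorname{wex}(\pi)$ and $\operatorname{cyc}(\pi)$ for the numbers of weak excedances and cycles.

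**Theorem.** *For every $n\ge1$ there is a bijection $T\mapsto\pi$ from the permutation tableaux of length $n$ to $\mathfrak S_n$ such that:*

1. *the row labels of $T$ are the weak excedances of $\pi$;*
2. *the labels of the empty rows of $T$ are the fixed points of $\pi$;*
3. $\operatorname{dess}(T)+\operatorname{empty}(T)=n-\operatorname{ess}(T)=\operatorname{cyc}(\pi)$.

In particular, $(\operatorname{dess}+\operatorname{empty},\operatorname{rows})$ and $(\operatorname{cyc},\operatorname{wex})$ are equidistributed. This is Burstein's main theorem [1, Theorem 4.2]. Part 2 gives its version for derangements [1, Theorem 4.3].

### Previous work

The equidistribution was conjectured by Steingrímsson and Williams [10], who also credit Eriksen with an independent solution. See [2] for subsequent joint work of Burstein and Eriksen.

Burstein's proof first erases the nonessential 1s, obtaining a *bare tableau*, and maps this to a permutation by zigzag paths. It then splits the 1s into labelled binary trees, interprets the zigzag map as a tree traversal, and shows by induction that each tree gives one cycle. Finally it inverts the map, using a column-by-column factorization of the permutation and right-to-left minima. Cho and Park [4] extended the zigzag approach to type $B$. Nadeau [7] developed Burstein's splitting into a recursive decomposition of alternative tableaux.

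A second line of work concerns a different statistic. Corteel and Nadeau [5] encode a tableau by its topmost 1s and its "rightmost restricted 0s". Their column-by-column insertion sends "unrestricted rows" to right-to-left minima. The marked cells form a bare tableau, so the equidistribution can also be extracted by combining their encoding and insertion with Burstein's erasure and Foata's transformation.

Closest to this note, Chen, Liu and Wang [3, Section 3] read each *column* of the Corteel–Nadeau encoding as a path in a linked partition, which is an increasing forest. They do not consider essential 1s or cycles.

### What is new

The contribution is the proof, which identifies the essential 1s with the edges of a forest on $[n]$ whose leaves are the rows. No zigzag paths, binary trees, traversals, factorizations or records are needed, and there is no reduction to derangements or to single cycles.

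The three steps have antecedents. Step 1 is Burstein's erasure, the only part of his argument that remains. Step 2 is a row version of the device of Chen, Liu and Wang, applied to essential 1s. Step 3 is the Chinese restaurant construction of Dubins and Pitman [8, Section 3.1]; related encodings appear in [6] and [9, Section 1.5]. All three steps are proved below, and no cited result is used.

## 2. The proof

A *forest* on $[n]$ is a set of arrows $u\to v$ with $u<v$, at most one leaving each vertex. A *root* is a vertex with no outgoing arrow, and a *leaf* is a vertex with no incoming arrow. An isolated vertex is both. Every vertex can be reached from a leaf and leads to a unique root. The vertices leading to the same root form a *tree*. A forest with $e$ arrows has $n-e$ roots, hence $n-e$ trees.

### Step 1. Keep only the essential 1s

Call a filling *bare* if it has a 1 in every column and a 0 in every covered cell.

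A cell is covered exactly when it lies strictly below the topmost 1 of its column and strictly to the right of the leftmost 1 of its row. So changing the entries of covered cells changes neither the topmost and leftmost 1s nor the set of covered cells. Switching all covered cells from 1 to 0 is therefore a bijection from permutation tableaux to bare fillings of the same diagram. The 1s that remain are the essential ones.

### Step 2. Read the rows as paths

Fix the row set $R$. If row $i$ of a filling has its 1s in columns $j_1<\dots<j_r$, where $r\ge0$, record that row as the path
$$P_i:\quad i\to j_1\to\dots\to j_r .$$
A filling is thus the same thing as a family of increasing paths $(P_i)_{i\in R}$, where $P_i$ starts at $i$ and has no other vertex in $R$. Order the paths as the rows, from top to bottom.

A 1 in cell $(i,j)$ has a 1 above it exactly when an earlier path visits $j$. It has a 1 to its left exactly when $P_i$ continues past $j$. So the filling is bare if and only if

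* **(a)** every vertex of $[n]$ is visited by some path, and
* **(b)** only the first path to visit a vertex may continue past it.

**Claim.** *Taking the union of the paths is a bijection from bare fillings with row set $R$ to forests with leaf set $R$. The forest has one arrow for each 1.*

*Proof.* By (b), at most one path leaves any vertex. Hence no arrow is repeated, and the union is a forest with one arrow for each 1. No arrow enters $R$, and by (a) an arrow enters every other vertex. So the leaf set is $R$.

Conversely, let $F$ be a forest with leaf set $R$. Any preimage of $F$ must obey the following rule.

> $(*)$ Each path follows the arrows of $F$ from its starting vertex, and stops as soon as it is at a root or at a vertex of an earlier path.

Indeed, a path cannot continue past such a vertex. Nor can it stop sooner, since then by (b) no path could use the arrow leaving its last vertex.

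The rule determines the paths one after another, so it remains to check that these paths do form a preimage. They are increasing, meet $R$ only at their starting vertices, and satisfy (b). Every leaf is visited, and the arrow leaving a visited non-root vertex is used by its first visitor. Since every vertex can be reached from a leaf, all vertices are visited and all arrows are used. Thus (a) holds and the union is $F$. ∎

### Step 3. Turn the trees into cycles

Given a forest, build a permutation $\pi$ in cycle notation by inserting $v=n,n-1,\dots,1$ in turn:

* if $v$ is a root, start a new cycle $(v)$;
* if $v\to w$, insert $v$ immediately after $w$ in the cycle of $w$.

Every permutation of $\{v,\dots,n\}$ arises from exactly one permutation of $\{v+1,\dots,n\}$ by exactly one such insertion, as one sees by deleting $v$ from its cycle. So this is a bijection from forests on $[n]$ to $\mathfrak S_n$. The vertices of each tree form one cycle.

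When $v$ is inserted it is the smallest letter present, so its successor in its cycle is at least $v$. That successor changes later only when some $u$ with $u\to v$ is inserted, and it then becomes $u<v$. Hence $\pi(v)\ge v$ if and only if $v$ is a leaf.

### Conclusion

Compose the three bijections. Rows become leaves and then weak excedances. Empty rows become isolated vertices and then fixed points. The forest has $\operatorname{ess}(T)$ arrows, so $\pi$ has $n-\operatorname{ess}(T)$ cycles. By (1), this number equals $\operatorname{dess}(T)+\operatorname{empty}(T)$. The theorem is proved. ∎

## 3. An example

Here is the running example of [1], with the essential 1s boxed and the path of each row beside it.

$$
\begin{array}{c|cccc|l}
 & 8&7&6&3&\\ \hline
1& 0&\boxed1&0&\boxed1&\ 1\to3\to7\\
2& \boxed1&1&0&1&\ 2\to8\\
4& \boxed1&1&\boxed1&&\ 4\to6\to8\\
5& 0&\boxed1&1&&\ 5\to7
\end{array}
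$$

Inserting $8,7,\dots,1$ gives
$$(8),\quad (8)(7),\quad (8\,6)(7),\quad (8\,6)(7\,5),\quad (8\,6\,4)(7\,5),$$
$$(8\,6\,4)(7\,3\,5),\quad (8\,2\,6\,4)(7\,3\,5),\quad (8\,2\,6\,4)(7\,3\,1\,5).$$
The final permutation has weak excedances $1,2,4,5$ and $8-6=2$ cycles.

The bijection is not Burstein's zigzag map in general. For rows $1,2$, columns $4,3$ and essential 1s at $(1,3),(1,4),(2,4)$, it gives $(1\,4\,2\,3)$, whereas his map gives $(1\,2\,4\,3)$.

## 4. Complements

Nothing in this section is needed for the theorem. We use the following immediate consequence of $(*)$:

> $(**)$ The first path to visit a vertex ends there if and only if that vertex is a root.

### Locating the cycles

**Proposition 1.** *The cycles of $\pi$, as sets, are the connected components of the graph on $[n]$ with an edge $\{i,j\}$ for each essential 1 in a cell $(i,j)$. The doubly essential 1s occupy exactly the cells $(\min C,\max C)$, where $C$ runs over the cycles of length at least 2.*

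*Proof.* The edges from row $i$ connect the same vertices as $P_i$, so the components are the trees. A cell $(i,j)$ holds a doubly essential 1 exactly when $P_i$ is the first path to visit $j$ and ends there. By $(**)$, this says that $j$ is a root and $P_i$ is its first visitor. The first path in a tree starts at the smallest vertex of the tree, which is a leaf, and runs all the way to the root, which is the largest vertex. ∎

### Descents and left-to-right minima

The conjecture in [10] is also phrased in terms of these statistics. That form follows just as directly.

**Proposition 2.** *The pair $(n-\operatorname{ess},\operatorname{rows})$ is distributed as (number of left-to-right minima, $1+$ number of descents) on $\mathfrak S_n$.*

*Proof.* In Step 3, build a word instead: put $v$ at the front if it is a root, and immediately after $w$ if $v\to w$. Each permutation arises once. The roots become the left-to-right maxima, and the non-leaves become the letters immediately followed by a smaller letter. The word therefore has $n-\operatorname{rows}$ descents and $\operatorname{rows}-1$ ascents. Now replace each letter $v$ by $n+1-v$. ∎

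### Type B

Let $R\subseteq[n]$ be arbitrary. For each column $j\in[n]\setminus R$, add a row $-j$ with a cell in every column $j'\ge j$. Row labels still increase downwards, so the *diagonal* cell $(-j,j)$ is at the top of its column.

A *permutation tableau of type $B$* is a filling of this diagram with a 1 in every column and in every covered cell, such that row $-j$ is empty whenever its diagonal cell holds a 0. A *signed permutation* is a map $\sigma:[n]\to\{\pm1,\dots,\pm n\}$ with $|\sigma|\in\mathfrak S_n$. The next result gives a short proof of the type $B$ equidistribution of Cho and Park [4, Section 5].

**Proposition 3.** *There is a bijection from type $B$ permutation tableaux of length $n$ to signed permutations $\sigma$ of $[n]$ such that:*

* $R=\{v:\sigma(v)\ge v\}$;
* *the cell $(-j,j)$ holds a 1 exactly when $\sigma(j)<0$;*
* $\operatorname{cyc}(|\sigma|)$ *is the number of doubly essential 1s plus the number of empty rows with labels in $R$.*

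*Proof.* Step 1 applies unchanged, since it preserves the diagonal entries and the empty rows. In the bare filling, let $N$ be the set of columns with a diagonal 1. For $j\in N$, row $-j$ has its 1s in columns $j<j_1<\dots<j_r$; read it as the path $j\to j_1\to\dots\to j_r$. Ignore the other negative rows, which are empty, and read the rows in $R$ as before. Order the paths from top to bottom.

Bareness is again equivalent to (a) and (b). The union of the paths is a forest $F$, and $R$ is the set of its leaves outside $N$. Conversely, any forest $F$ and any subset $N\subseteq[n]$ determine $R$ in this way, and hence determine the starting vertices and their order. Every leaf is a starting vertex, so the proof of the Claim shows that $(*)$ gives the unique preimage of $(F,N)$.

Let $\pi$ be the permutation of $F$ from Step 3. Set $\sigma(v)=-\pi(v)$ for $v\in N$, and $\sigma(v)=\pi(v)$ otherwise. This is a bijection with the first two properties. By $(**)$, a column is a root exactly when its topmost 1 is doubly essential, and a label in $R$ is a root exactly when its row is empty. Counting roots gives the third property. ∎
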